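\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{notation*}{Notation}
\newtheorem*{terminology*}{Terminology}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Geom}{\mathrm{Geom}}
\newcommand{\Col}{\mathrm{Col}}
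\newcommand{\tv}[1]{\llbracket #1\rrbracket}

\title{The stack of points of a Grothendieck topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Grothendieck toposes $\E$ whose stack $\Pt(\E)$ of points over the category of locales is presented by an internal category.

In the first part, we show that $\Pt(\E)$ is the externalization of a localic category if and only if $\E$ is localic, and that it is the stack completion of one with respect to open covers if and only if $\E$ is an \'etendue. This is the converse to the known representation of \'etendues as stacks. In particular, a topos with enough points defines a topological stack exactly when it is an \'etendue. We also solve the corresponding problem for the topology generated by open covers and entire surjections.

In the second part, we characterize the toposes which receive only a set of geometric morphisms, up to isomorphism, from each topos. We show that a single Boolean algebra detects this property.
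\end{abstract}

\section{Introduction}

\begin{terminology*}
A topos is always a Grothendieck topos. We work in ZFC, and we do not distinguish a locale from its topos of sheaves.
\end{terminology*}

\subsection{A brief recollection of toposes and stacks}

Toposes and stacks are two ways to enlarge the notion of space so that points may have symmetries. There is a natural passage from the first to the second. A topos $\E$ assigns to each locale $L$ the category
\[\Pt(\E)(L):=\Geom(L,\E)\]
of geometric morphisms. If $\E$ classifies a geometric theory $\T$, this is the category of sheaves of $\T$-models on $L$. These categories form a stack $\Pt(\E)$ over the category of locales.

The stacks used in geometry are those with a presentation. A category $C$ internal to locales has an externalization $\Ext(C)$, whose objects over $L$ are the maps $L\to C_0$ and whose morphisms are the maps $L\to C_1$. Indexed categories of this form are called small \cite[Section B2.3]{elephant}. A presentation of a stack exhibits it as the stack completion of a small indexed category.

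Whether $\Pt(\E)$ has a presentation depends on the covers used for the completion. If all open surjections count as covers, then it always has one, by the theorem of Joyal and Tierney \cite{jt} and the work of Bunge \cite{bunge}. Fibre bundles and topological stacks, however, are defined by ordinary open covers. For these, a presentation is known to exist when $\E$ is an \'etendue \cite[Expos\'e IV]{sga4}, that is, when some slice $\E/U$ over an object with global support is localic. See the work of Moerdijk \cite{moerdijk}, Bunge \cite{bunge} and Pronk \cite{pronk}.

\subsection{The representability problem and outline of the paper}

These results leave open whether any other topos has such a presentation. The existence of one is a weak hypothesis. It concerns only maps out of locales, the local lifts it provides need not be related to one another, and the presenting category need not be \'etale or even open. Nor can one decide the question by counting points: the topos of continuous $\mathbb{Z}_p$-sets has only a set of points over each locale.

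We solve the problem for three topologies. The third is generated by open covers and entire surjections, which are the relative version of non-empty profinite sets.

\begin{theorem*}[Theorem~\ref{thmmain}]
Let $\E$ be a topos.
\begin{enumerate}
\item $\Pt(\E)$ is small if and only if $\E$ is localic.
\item $\Pt(\E)$ has a presentation with respect to open covers if and only if $\E$ is an \'etendue.
\item $\Pt(\E)$ has a presentation with respect to open covers and entire surjections if and only if $\E$ is covered by slices $\E/U$ which each admit an entire surjection from a locale.
\end{enumerate}
\end{theorem*}

\begin{corollary*}[Corollaries~\ref{corspatial} and \ref{corgroups}]
A topos with enough points defines a topological stack if and only if it is an \'etendue. For a closed subgroup $\Pi$ of a symmetric group, the topos of continuous $\Pi$-sets satisfies Part 1, 2 or 3 exactly when $\Pi$ is trivial, discrete or locally compact, respectively.
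\end{corollary*}

For the proof we test a given presentation on one locale $L_I$, which classifies models whose elements carry names from a very large set $I$. A presentation bounds, independently of $I$, the number of local sections needed to generate a model. In Section~\ref{sectest} we show that a cover with so few labels must use the same descriptions with many disjoint sets of names. In Section~\ref{secmain} we use this to remove the names and obtain a cover of $\E$ itself.

Section~\ref{secfib} treats a weaker notion of smallness.

\begin{theorem*}[Theorem~\ref{thmfib}]
Let $\E$ classify a geometric theory $\T$ of size at most $\theta\geq\omega$. The following are equivalent.
\begin{enumerate}
\item $\Geom(\F,\E)$ is essentially small for every topos $\F$.
\item This holds for the topos of sheaves on the Boolean algebra which collapses $\theta$ to $\omega$.
\item Every continuous action of $\Aut(\Q,<)$ on a $\T$-model in a topos is trivial.
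\end{enumerate}
\end{theorem*}

\begin{remark*}
The ``if'' directions of the first theorem are formal. Its content is the three converses, which to our knowledge are new. We do not know of a place where they were formally conjectured. The second theorem is a more direct consequence of classical model theory and absoluteness.
\end{remark*}

\paragraph{Related literature}
\'Etendues are characterized by their sites in \cite{kockmoerdijk}, and \'etale stacks are characterized among all stacks in \cite{carchedi}. The locale of enumerated models goes back to Joyal and Tierney \cite{jt}; see also \cite{manuellwrigley}. Its spatial version is due to Butz and Moerdijk \cite{butzmoerdijk}. Our use of disjoint sets of names follows the familiar $\Delta$-system and support arguments of set theory. Section~\ref{secfib} rests on the indiscernibles of Ehrenfeucht and Mostowski \cite{em} and Morley \cite{morley}, for which Makkai and Par\'e \cite[Section 3.4]{makkaipare} gave a categorical formulation.

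\paragraph{Future work}
We do not treat covers by proper surjections that are not separated, nor the analogous questions for higher toposes.

\section{Preliminaries}\label{secpre}

\begin{notation*}
We fix a topos $\E$ and a geometric theory $\T$ classified by it, with one sort and only relation symbols. Every topos classifies such a theory \cite[Sections D1.4 and D3.1]{elephant}. The generic model is denoted by $G$, and models are denoted like their underlying objects. We write $\leq$, $\wedge$, $\vee$ for the order and the lattice operations on subobjects. We fix an infinite cardinal $\lambda$ which bounds the number of subobjects of each $G^n$.
\end{notation*}

\subsection{Generation by local sections}

We use two standard facts. First, every subobject of $G^n$ is defined by a geometric formula, and these subobjects, for $n\geq0$, generate $\E$ \cite[Section D3.1]{elephant}. Second, every topos admits a surjection from $\Sh(\mathbb{B})$ for some complete Boolean algebra $\mathbb{B}$ \cite{barr}. The topos $\Sh(\mathbb{B})$ is the category of sets in the Boolean-valued universe $V^{\mathbb{B}}$ \cite{bell}, so one may argue classically in it.

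\begin{definition}
An object of a topos is \emph{$\kappa$-generated} if it is the union of at most $\kappa$ subobjects, each of which is a subterminal object.
\end{definition}

Inverse image functors preserve this property. The subterminal subobjects of a sheaf on a locale are just its local sections. Hence every such sheaf is $\kappa$-generated for some $\kappa$.

\begin{lemma}\label{lemlocalic}
Let $q\colon\F\to\E$ be a localic morphism such that $q^*G$ is a union of subterminal objects. Then $\F$ is localic.
\end{lemma}
\begin{proof}
Every object of $\F$ is a subquotient of an object in the image of $q^*$. Hence the subobjects of the powers $(q^*G)^n$ generate $\F$. Each of them is a union of subterminal objects.
\end{proof}

\subsection{Entire morphisms}

Let $B$ be a Boolean algebra in a topos $\F$. Its frame of ideals defines a localic morphism $\pi\colon\Spec(B)\to\F$, which classifies Boolean homomorphisms $B\to2$. Such morphisms are called \emph{entire} \cite{johnstonefact}. They are stable under pullback and composition. An element $b\in B$ defines the open $[b]$ given by its principal ideal, and a truth value $p$ pulls back to the ideal $\{b\mid b=0\text{ or }p\}$. This description has the following consequences.

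\begin{enumerate}
\item[(E1)] The morphism $\pi$ is a surjection if and only if $B$ is non-degenerate, that is, $\tv{0=1}=\bot$.
\item[(E2)] Let $\F$ be a locale $W$, let $b\in B(W)$, and let $O$ be an open of $W$. If $[b]\leq\pi^{-1}O$, then $W=\tv{b=0}\vee O$.
\item[(E3)] Let $\F$ be a locale $W$, and let $(O_\alpha)_{\alpha<\kappa}$ be an open cover of $\Spec(B)$. Then locally on $W$ there are a finite set $F\subseteq\kappa$ and a partition of unity $(b_\alpha)_{\alpha\in F}$ in $B$ with $[b_\alpha]\leq O_\alpha$.
\end{enumerate}

For (E3), note that $1$ lies in a join of ideals only if it is locally a finite join of their elements, and that these elements can be made disjoint.

\subsection{Small stacks and generic models}

\begin{definition}\label{defcovers}
We consider three kinds $\tau$ of covers of a topos $\F$.
\begin{enumerate}
\item The \emph{trivial cover} is the identity of $\F$.
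\item An \emph{\'etale cover} is a family of slices $\F/U_k\to\F$ such that the maps $U_k\to1$ are jointly epic.
\item A \emph{profinite cover} is a family $\Spec(B_k)\to\F/U_k\to\F$, where the $U_k$ form an \'etale cover and each $B_k$ is a non-degenerate Boolean algebra in $\F/U_k$.
\end{enumerate}
\end{definition}

Each kind is stable under pullback along geometric morphisms. A cover of a locale consists of locales, and it is refined by a cover of the same kind in which the $U_k$ are opens.

\begin{definition}\label{defsmall}
The stack $\Pt(\E)$ is \emph{$\tau$-small} if there are a localic category $C$ and a fully faithful indexed functor $\Ext(C)\to\Pt(\E)$ with the following property: every model over a locale lies in its essential image after restriction to the members of some $\tau$-cover.

A model $M_0$ over a locale $X$ is \emph{$\tau$-generic} if every model over a locale, restricted to each member $P$ of some $\tau$-cover, is isomorphic to the pullback of $M_0$ along a map $P\to X$.
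\end{definition}

\begin{remark}
For trivial covers, $\tau$-smallness is smallness. In the other two cases the sieves which contain a $\tau$-cover form a Grothendieck topology; for profinite covers this follows from (E3). Sheaves descend along these covers, since entire maps are proper \cite{vermeulen}. Thus $\tau$-smallness says that $\Pt(\E)$ is the stack completion of a small indexed category.
\end{remark}

\begin{proposition}\label{propgeneric}
The stack $\Pt(\E)$ is $\tau$-small if and only if there is a $\tau$-generic model.
\end{proposition}
\begin{proof}
If $\Pt(\E)$ is $\tau$-small, then the image of $\mathrm{id}_{C_0}$ is $\tau$-generic.

Conversely, let $M_0$ over $X$ be $\tau$-generic. By the Yoneda lemma, it suffices to represent the functor which sends $L$ to the set of triples $(x,y,h)$, where $x,y\colon L\to X$ are maps and $h\colon x^*M_0\to y^*M_0$ is a homomorphism. Indeed, the representing locale is then the locale of arrows of a category $C$ with $C_0=X$, and $\Ext(C)\to\Pt(\E)$ is fully faithful by construction.

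Choose generating local sections $m_\alpha\in M_0(O_\alpha)$. Then $h$ is determined by the opens $h_{\alpha\beta}=\tv{h(x^*m_\alpha)=y^*m_\beta}$ of $L$. A family of opens arises in this way if and only if
\begin{gather*}
h_{\alpha\beta}\leq x^*O_\alpha\wedge y^*O_\beta,\qquad x^*O_\alpha\leq\bigvee_\beta h_{\alpha\beta},\\
h_{\alpha\beta}\wedge x^*\tv{m_\alpha=m_{\alpha'}}\wedge y^*\tv{m_\beta=m_{\beta'}}\leq h_{\alpha'\beta'},\\
\bigwedge_{i\leq n}h_{\alpha_i\beta_i}\wedge x^*\tv{R(m_{\alpha_1},\dots,m_{\alpha_n})}\leq y^*\tv{R(m_{\beta_1},\dots,m_{\beta_n})},
\end{gather*}
where $R$ ranges over equality and the relation symbols. These generators and relations present a frame over that of $X\times X$, as required.
\end{proof}

\section{The locale of enumerated models}\label{sectest}

\subsection{Construction and basic properties}

Let $I$ be a set, whose elements we call \emph{names}. Let $\T_I$ be the extension of $\T$ by unary relation symbols $C_i$ for $i\in I$, subject to the axioms
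\[C_i(x)\wedge C_i(y)\vdash x=y,\qquad\top\vdash_x\bigvee_{i\in I}C_i(x).\]
Thus each name denotes at most one element, and each element has a name. Let $L_I$ be the classifying topos of $\T_I$, and let $M$ be its generic model. We write $d_i\leq1$ for the support of $C_i$.

A \emph{tuple} is a finite sequence of distinct names. The concatenation of disjoint tuples is written $uv$. Note that the empty tuple is disjoint from itself. For a tuple $u$ of length $n$ and a subobject $R\leq G^{n+m}$, let
\[R[u]:=\{x\in M^m\mid\exists z\,(C_{u_1}(z_1)\wedge\dots\wedge C_{u_n}(z_n)\wedge R(z,x))\}\leq M^m.\]
For $R\leq G^{|u|+|v|+m}$, we write $\exists R\leq G^{|u|+m}$ for its image under the projection which omits the middle coordinates. Then
\begin{equation}\label{eqrules}
R[uv]\leq(\exists R)[u],\qquad R[uv]\leq d_i\times M^m\quad\text{for every name $i$ in $v$}.
\end{equation}

\begin{lemma}\label{lemtest}
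There is an infinite cardinal $\mu$, depending only on $\T$, such that the following hold for every set $I$.
\begin{enumerate}
\item The topos $L_I$ is a locale.
\item Let $A\leq G^{|u|+m}$. Every subobject of $A[u]$ is a union of subobjects $R[uv]$ with $\exists R\leq A$. In particular, the opens $U[u]$ with $U\leq G^{|u|}$ form a basis of $L_I$.
\item Let $J\subseteq I$ be disjoint from $u$ with $|I\setminus J|\geq\mu$, and let $R,R'\leq G^{|u|+m}$. If
\[R[u]\leq R'[u]\vee\bigvee_{j\in J}d_j\times M^m,\]
then $R\leq R'$.
\end{enumerate}
If $\E$ has enough points, then Parts 2 and 3 also hold for the restriction of $M$ to the largest spatial sublocale of $L_I$.
\end{lemma}
\begin{proof}
The subobjects of the powers of $M$ generate $L_I$, and $M$ is the union of the subterminal objects $C_i$. This proves Part 1.

For Part 2, every subobject of $M^m$ is a union of subobjects defined by existentially quantified finite conjunctions of atomic formulas. In such a conjunction we may replace $C_i(y)\wedge C_i(y')$ by $C_i(y)\wedge y=y'$. Then each $C_i$ occurs at most once, and the formula defines a subobject of the form $R'[w]$. By the same replacement, $R'[w]\wedge A[u]$ has the form $R[uv]$ with $\exists R\leq A$, where $v$ lists the names in $w$ that are not in $u$.

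For Part 3, choose for each $k\geq0$ a surjection $b_k\colon Y_k\to\E/G^k$ from a locale. It corresponds to a model $M_k$ over $Y_k$ together with global sections $a_1,\dots,a_k$. Let $\mu$ be infinite and such that every $M_k$ is $\mu$-generated. Put $n=|u|$ and $k=n+m$. We expand $M_k$ to a model of $\T_I$ as follows. The name $u_i$ denotes $a_i$. We use $\mu$ names outside $J$ and $u$ to denote generating local sections. All other names, including those in $J$, are nowhere defined.

The assumed inequality holds in this model, since it holds in the generic one. Pulling it back along the section $(a_{n+1},\dots,a_k)$ gives $b_k^*R\leq b_k^*R'$, where $R$ and $R'$ are regarded as subterminal objects of $\E/G^k$. As $b_k$ is a surjection, $R\leq R'$.

Finally, Part 2 passes to every sublocale, because each subsheaf of a restricted sheaf is the restriction of a subsheaf. If $\E$ has enough points, then each $\E/G^k$ has a jointly conservative set of points \cite[Section C2.2]{elephant}. We may then take the $Y_k$ to be discrete, so that the classifying maps $Y_k\to L_I$ above factor through the spatial part.
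\end{proof}

\subsection{Elimination of names}

The following proposition is the common step in all three converses.

\begin{proposition}\label{propelim}
Let $\kappa,\rho$ be infinite cardinals and let $|I|>\kappa+\lambda+\mu+\rho$. Let $u$ be a tuple and let $A,A'\leq G^{|u|+m}$. Suppose that
\[A[u]\leq A'[u]\vee\bigvee_{k\in K}R_k[uv_k],\]
and that each $k\in K$ has a label $\ell_k$ in a set of size at most $\kappa$. Call a pair $(\ell,R)$ \emph{$\rho$-frequent} if there are $k_\xi\in K$, for $\xi<\rho$, such that $(\ell_{k_\xi},R_{k_\xi})=(\ell,R)$ and the tuples $v_{k_\xi}$ are pairwise disjoint. Then
\[A\leq A'\vee\bigvee_{(\ell,R)\ \rho\text{-frequent}}\exists R.\]
\end{proposition}

Here the arity is part of the datum $R$. The $k_\xi$ need not be distinct, so a pair which occurs with the empty tuple is frequent.

\begin{proof}
For each pair $(\ell,R)$ which is not frequent, choose a maximal pairwise disjoint set among the tuples $v_k$ with $(\ell_k,R_k)=(\ell,R)$. These tuples are non-empty, and the chosen set has fewer than $\rho$ members. Let $J$ be the set of all names occurring in the chosen tuples. Then $J$ is disjoint from $u$ and $|J|\leq\kappa\cdot\lambda\cdot\rho<|I|$. Hence $|I\setminus J|\geq\mu$.

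If $(\ell_k,R_k)$ is not frequent, then $v_k$ meets $J$ by maximality. By (\ref{eqrules}) we obtain
\[A[u]\leq\Big(A'\vee\bigvee_{(\ell,R)\text{ frequent}}\exists R\Big)[u]\vee\bigvee_{j\in J}d_j\times M^m.\]
Lemma~\ref{lemtest}.3 finishes the proof.
\end{proof}

\section{Toposes with a small stack of points}\label{secmain}

Throughout this section $\kappa$ is an infinite cardinal, $\rho=(2^\lambda)^+$, and $|I|>\kappa+\mu+\rho$.

\subsection{Open covers}

\begin{proposition}\label{propetale}
Let $u$ be a tuple and let $U\leq G^{|u|}$. If the restriction of $M$ to the open $U[u]$ is $\kappa$-generated, then $\E/U$ is localic.
\end{proposition}
\begin{proof}
By assumption, $(U\times G)[u]=U[u]\times M$ is a union of subterminal objects $S_\alpha$ for $\alpha<\kappa$. Write each $S_\alpha$ as a union of subobjects $R[uv]$ with $\exists R\leq U\times G$, and give these the label $\alpha$. By Proposition~\ref{propelim}, $U\times G$ is the union of the subobjects $\exists R$ for the $\omega$-frequent pairs $(\alpha,R)$.

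Fix such a pair, and choose disjoint tuples $v,v'$ with $R[uv]\leq S_\alpha$ and $R[uv']\leq S_\alpha$. Let
\[Z=\{(z,w,w',x,x')\mid R(z,w,x)\wedge R(z,w',x')\},\]
and let $Z'\leq Z$ be the subobject on which $x=x'$. Then
\[Z[uvv']=R[uv]\times R[uv']\leq S_\alpha\times S_\alpha.\]
The right hand side lies in the diagonal of $M$. Hence $Z[uvv']\leq Z'[uvv']$, and so $Z=Z'$ by Lemma~\ref{lemtest}.3. This says that the projection $\exists R\to U$ is monic.

Thus $U\times G$ is a union of subterminal objects of $\E/U$, and Lemma~\ref{lemlocalic} applies.
\end{proof}

\subsection{Entire surjections}

For profinite covers we need a replacement for local sections.

\begin{definition}\label{defchart}
A \emph{finite chart} on an object $A$ of a topos consists of a morphism $x\colon\Psi\to A$, a symmetric relation $N\leq\Psi\times\Psi$ and a natural number $n$, such that
\begin{enumerate}
\item $\Psi\times\Psi$ is the union of $N$ and the kernel pair of $x$, and
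\item for every finite simple graph $\Gamma$ of chromatic number greater than $n$, the object of graph homomorphisms $\Gamma\to(\Psi,N)$ is initial.
\end{enumerate}
We say that $A$ is \emph{covered by finite charts} if it is the union of the images of a set of them.
\end{definition}

Inverse image functors preserve finite charts. In the category of sets, the image of a finite chart has at most $n$ elements.

\begin{lemma}\label{lemcharts}
Let $A\in\F$ be covered by finite charts. Then there is an entire surjection $q\colon\Spec(B)\to\F$ such that $q^*A$ is a union of subterminal objects.
\end{lemma}
\begin{proof}
Let $(\Psi_c,x_c,N_c,n_c)_c$ be the charts. Let $B$ be the Boolean algebra in $\F$ generated by elements $e_{c,i}(y)$, for $y\in\Psi_c$ and $1\leq i\leq n_c$, subject to the following relations.
\begin{itemize}
\item For each $c$ and $y$, the elements $e_{c,i}(y)$ form a partition of unity.
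\item If $N_c(y,y')$, then $e_{c,i}(y)\wedge e_{c,i}(y')=0$.
\end{itemize}
Inverse image functors preserve this construction. By Barr's theorem, we may therefore argue classically to show that $B$ is non-degenerate. An equation $0=1$ would follow from finitely many relations. These involve finite subsets of finitely many $\Psi_c$. By Condition 2, the graph induced on each of these subsets has no loops and has a proper colouring with $n_c$ colours. The colourings give a valuation in $2$ which satisfies the finitely many relations. Hence $0\neq1$, and $q$ is a surjection by (E1).

Let $\Psi_{c,i}\leq q^*\Psi_c$ consist of those $y$ for which the generic homomorphism $q^*B\to2$ sends $e_{c,i}(y)$ to $1$. These subobjects cover $q^*\Psi_c$. The square $\Psi_{c,i}\times\Psi_{c,i}$ is disjoint from $q^*N_c$, so by Condition 1 it lies in the kernel pair of $q^*x_c$. Hence the image of $\Psi_{c,i}$ in $q^*A$ is subterminal.
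\end{proof}

We use the following case of the Erd\H{o}s--Rado theorem \cite[Theorem 9.6]{jech}: if the pairs of elements of $\rho=(2^\lambda)^+$ are coloured with $\lambda$ colours, then there is an infinite homogeneous set.

\begin{proposition}\label{propprofinite}
Let $u$ be a tuple and let $U\leq G^{|u|}$. Suppose there is an entire surjection $\pi\colon\Spec(B)\to U[u]$ such that $\pi^*M$ is $\kappa$-generated. Then $U\times G\in\E/U$ is covered by finite charts.
\end{proposition}
\begin{proof}
Write $\pi^*M$ as a union of subterminal objects $S_\alpha$ for $\alpha<\kappa$. Let $a$ be a section of $M$ over an open $W\leq U[u]$, and let $F\subseteq\kappa$ be finite. An \emph{$F$-colouring} of $a$ is a partition of unity $(b_\alpha)_{\alpha\in F}$ in $B(W)$ such that $\pi^*a$ lies in $S_\alpha$ over $[b_\alpha]$. By (E3), every section locally has a colouring. Colourings restrict to smaller opens.

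By Lemma~\ref{lemtest}.2, we can therefore write $(U\times G)[u]$ as a union of subobjects $R_k[uv_k]$ with $\exists R_k\leq U\times G$, each of which is a local section with an $F_k$-colouring. We use the $F_k$ as labels. By Proposition~\ref{propelim}, $U\times G$ is the union of the $\exists R$ for the $\rho$-frequent pairs $(F,R)$.

Fix such a pair. Let $\Psi$ be $R$ regarded as an object of $\E/U$, and let $x\colon\Psi\to U\times G$ be the projection. It suffices to extend $x$ to a finite chart with $n=|F|$. Choose pairwise disjoint tuples $v_\xi$, for $\xi<\rho$, which witness that $(F,R)$ is frequent. Let $a_\xi$ be the local section $R[uv_\xi]$, let $W_\xi$ be its domain, and let $(b^\xi_\alpha)_{\alpha\in F}$ be its colouring.

\smallskip
\emph{First, we construct the relation.} For $\xi<\eta$, put
\[b_{\xi\eta}=\bigvee_{\alpha\in F}b^\xi_\alpha\wedge b^\eta_\alpha\in B(W_\xi\wedge W_\eta),\qquad D_{\xi\eta}=\tv{b_{\xi\eta}=0}\leq W_\xi\wedge W_\eta.\]
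Over $[b^\xi_\alpha\wedge b^\eta_\alpha]$, both $\pi^*a_\xi$ and $\pi^*a_\eta$ lie in the subterminal object $S_\alpha$, so they agree. Hence $[b_{\xi\eta}]\leq\pi^{-1}\tv{a_\xi=a_\eta}$, and (E2) gives
\begin{equation}\label{eqdichotomy}
W_\xi\wedge W_\eta=D_{\xi\eta}\vee\tv{a_\xi=a_\eta}.
\end{equation}

Let $P=\Psi\times_U\Psi$, and let $\Delta\leq P$ be the kernel pair of $x$. Order the coordinates of $P$ as those of $Z$ in the proof of Proposition~\ref{propetale}, and put $t=uv_\xi v_\eta$. Then $P[t]$ is the section $(a_\xi,a_\eta)$ of $M^2$ over $W_\xi\wedge W_\eta$, and $\Delta[t]$ is its restriction to $\tv{a_\xi=a_\eta}$. Write its restriction to $D_{\xi\eta}$ as a union of subobjects $Q[tw]$ with $\exists Q\leq P$, all with the same label. Let $N_{\xi\eta}\leq P$ be the union of the $\exists Q$ for those $Q$ which are $\omega$-frequent in this family. By (\ref{eqdichotomy}) and Proposition~\ref{propelim},
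\[P=N_{\xi\eta}\vee\Delta.\]

The object $P$ has at most $\lambda$ subobjects. By the Erd\H{o}s--Rado theorem, there is an infinite increasing sequence of indices on whose pairs $N_{\xi\eta}$ has a constant value $N_0$. We rename these indices $1,2,3,\dots$. Let $N$ be the intersection of $N_0$ with its opposite relation. Since $\Delta$ is symmetric, distributivity gives $P=N\vee\Delta$. This is Condition 1.

\smallskip
\emph{Second, we bound its chromatic number.} Let $\Gamma$ be a simple graph on $\{1,\dots,r\}$ which has no proper colouring by $F$. For every edge $e=\{i<j\}$, choose one of the frequent subobjects $Q_e$ used to define $N_{ij}$. Let $Z$ be the object of all families
\[(y_1,\dots,y_r,(z_e)_e)\quad\text{with}\quad(y_1,\dots,y_r)\in\Psi\times_U\dots\times_U\Psi\]
such that $Q_e$ holds of $(y_i,y_j)$ and the additional coordinates $z_e$, for every edge $e=\{i<j\}$. Since $N\leq N_{ij}$ for all $i<j$, the object of homomorphisms $\Gamma\to(\Psi,N)$ lies in the union of the projections of these objects $Z$, taken over all choices of the $Q_e$. It thus suffices to show that each $Z$ is initial.

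Each $Q_e$ is $\omega$-frequent. So we can successively choose tuples $w_e$, disjoint from each other and from $u,v_1,\dots,v_r$, such that the support of $Q_e[uv_iv_jw_e]$ lies in $D_{ij}$. Let $s$ be the concatenation of $u$, the $v_i$ and the $w_e$. After the evident reordering of coordinates, $Z[s]$ is a subobject of $M^r$, and its support lies in
\[O=\bigwedge_{i\leq r}W_i\wedge\bigwedge_{\{i<j\}\in\Gamma}D_{ij}.\]
In $B(O)$ we have
\[1=\bigvee_{f\colon\{1,\dots,r\}\to F}\ \bigwedge_{i\leq r}b^i_{f(i)}.\]
Every $f$ takes the same value on the two ends of some edge, so every term on the right vanishes. Since $B$ is non-degenerate, $O$ is empty. Thus $Z[s]$ is initial, and so is $Z$ by Lemma~\ref{lemtest}.3. This is Condition 2.
\end{proof}

\subsection{The representability theorem}

\begin{theorem}\label{thmmain}
Let $\tau$ be one of the three kinds of covers in Definition~\ref{defcovers}. The following are equivalent.
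\begin{enumerate}
\item $\Pt(\E)$ is $\tau$-small.
\item There is a cardinal $\kappa$ such that every $\T$-model over every locale is $\kappa$-generated on the members of some $\tau$-cover.
\item $\E$ has a $\tau$-cover by localic toposes.
\end{enumerate}
For profinite covers, these conditions hold if and only if $G$ is covered by finite charts on the members of some \'etale cover of $\E$.
\end{theorem}
\begin{proof}
Assume 3. Let $X$ be the coproduct of the locales in the cover, and let $M_0$ be the pullback of $G$ to $X$. Given a morphism $L\to\E$ from a locale, the pullback of the cover is a $\tau$-cover of $L$ whose members map to $X$ over $\E$. Hence $M_0$ is $\tau$-generic, and 1 follows from Proposition~\ref{propgeneric}.

Assume 1. A $\tau$-generic model is $\kappa$-generated for some $\kappa$, and so are all its pullbacks. This gives 2.

Assume 2, with $\kappa$ infinite. Choose $I$ as at the beginning of this section, and apply the assumption to the model $M$ over $L_I$. For trivial covers, Proposition~\ref{propetale} with $u$ empty and $U=1$ shows that $\E$ is localic.

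In the other two cases we may refine the cover so that its \'etale part consists of basic opens $U_k[u_k]$. Let $V\leq1$ be the union of the supports of the $U_k$ in $\E$. By (\ref{eqrules}), we have $1[\emptyset]\leq V[\emptyset]$. Hence $V=1$ by Lemma~\ref{lemtest}.3, so the slices $\E/U_k$ form an \'etale cover of $\E$.

For \'etale covers, each $\E/U_k$ is localic by Proposition~\ref{propetale}. For profinite covers, $G$ is covered by finite charts on each $\E/U_k$ by Proposition~\ref{propprofinite}. This last condition in turn implies 3, by Lemmas~\ref{lemcharts} and \ref{lemlocalic}.
\end{proof}

An \emph{atlas} of a stack on topological spaces is a morphism from a space onto the stack which is locally essentially surjective for open covers. Every topological stack has one \cite{noohi}.

\begin{corollary}\label{corspatial}
Suppose $\E$ has enough points. The stack of groupoids of points of $\E$ over topological spaces has an atlas if and only if $\E$ is an \'etendue. In that case it has an \'etale atlas.
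\end{corollary}
\begin{proof}
Given an atlas, there is a $\kappa$ such that every model over a space is locally $\kappa$-generated. The proofs of Propositions~\ref{propelim} and \ref{propetale}, and of the implication from 2 to 3 above, use only Parts 2 and 3 of Lemma~\ref{lemtest}. They therefore apply to the spatial part of $L_I$, and show that $\E$ is an \'etendue. Conversely, a localic slice $\E/U$ has enough points, so it is a sober space. If $U$ has global support, this space is an \'etale atlas.
\end{proof}

\begin{corollary}\label{corgroups}
Let $\Pi$ be a Hausdorff topological group whose open subgroups form a neighbourhood basis of the identity. Let $B\Pi$ be the topos of continuous $\Pi$-sets. Then $\Pt(B\Pi)$ is
\begin{enumerate}
\item small if and only if $\Pi$ is trivial;
\item small for \'etale covers if and only if $\Pi$ is discrete;
\item small for profinite covers if and only if $\Pi$ has an open subgroup $H$ all of whose open subgroups have finite index in $H$.
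\end{enumerate}
For a closed subgroup of a symmetric group, the last condition is local compactness.
\end{corollary}
\begin{proof}
Every \'etale cover of $B\Pi$ is refined by a single slice $B\Pi/(\Pi/H)\simeq BH$ with $H$ open. The topos $BH$ is localic if and only if $H$ acts trivially on all its objects, that is, if and only if $H$ is trivial. This gives Parts 1 and 2.

If $G$ is covered by finite charts in $BH$, then all its $H$-orbits are finite. Conversely, every finite orbit is a finite chart, with $N$ the relation of inequality. Since the subobjects of the $G^n$ generate $BH$, the orbits of $G$ are finite exactly when all transitive continuous $H$-sets are finite. This gives Part 3. For a closed subgroup of a symmetric group, such an $H$ is a closed permutation group with finite orbits, and so it is compact. Conversely, a locally compact one has a compact open subgroup.
\end{proof}

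\begin{remark}
For example, the points of $B\mathbb{Z}_p$ over a space are the compatible towers of principal $\mathbb{Z}/p^n$-coverings. By the two corollaries, there is no such tower, over any space, of which all others are locally pullbacks.
\end{remark}

\section{Toposes with small categories of points}\label{secfib}

We now only ask that the fibres of $\Pt(\E)$ be essentially small. We say that $\T$ has \emph{size at most $\theta$} if it has at most $\theta$ symbols and axioms, and all its disjunctions have at most $\theta$ terms. We write $\Col(\theta)$ for the complete Boolean algebra of the forcing with finite sequences in $\theta$.

\begin{definition}
Let $H$ be a subgroup of $\Aut(\Q,<)$. An action of $H$ on a $\T$-model $A$ in a topos is \emph{continuous} if $A$ is the union, over the finite sets $u\subseteq\Q$, of the subobjects fixed by the pointwise stabilizer of $u$ in $H$. In the category of sets, we call $u$ a \emph{support} of the elements which are so fixed. The subgroup $H$ is \emph{dense} if it is transitive on the $n$-element subsets of $\Q$ for every $n$.
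\end{definition}

The following is a form of the classical theorem on Ehrenfeucht--Mostowski models \cite{em,morley}.

\begin{lemma}\label{lemmorley}
The following are equivalent.
\begin{enumerate}
\item $\T$ has set-valued models of arbitrarily large cardinality.
\item For every dense $H$, some set-valued model has a non-trivial continuous $H$-action.
\item For some dense $H$, some set-valued model has a non-trivial continuous $H$-action.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume 1. Write the axioms of $\T$ in the form $\varphi\vdash_x\bigvee_k\exists y_k\,\psi_k$, where $\varphi$ and the $\psi_k$ are finite conjunctions of atomic formulas. Expand a sufficiently large model $A$ by functions which choose witnesses for these axioms. Then every substructure of $A$ is a model.

Morley's lemma \cite[Lemma 7.2.12]{tentziegler} states that, for a sufficiently long sequence in a structure, there is an indiscernible sequence in an elementary extension such that each of its finite increasing subsequences has the type of a subsequence of the original one. By compactness, we may take it to be indexed by $\Q$. Apply this to a sequence of distinct elements of $A$, and let $A'$ be the structure generated by the indiscernibles. It is a directed union of structures isomorphic to substructures of $A$, and so it is a model. The group $\Aut(\Q,<)$ acts on it faithfully and continuously. This proves 2, which implies 3.

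Assume 3, and let $A$ be the model. For an order embedding $e\colon\Q\to\Q$ and $a\in A$, put $e\cdot a=h\cdot a$, where $h\in H$ agrees with $e$ on a support of $a$. This does not depend on the choices, and it defines an action of the monoid of order embeddings by embeddings of $A$. Every countable dense linear order without endpoints is isomorphic to $\Q$, so we obtain a functor on these orders and their embeddings. We extend it by directed unions to a functor $D\mapsto A(D)$ from all dense linear orders without endpoints to models of $\T$.

Let $a\in A$ be an element which is not fixed, with a support of size $n$. Each $n$-element set $v\subseteq D$ determines a translate $a_v\in A(D)$. Whether $a_v=a_{v'}$ depends only on the relative order type of $v$ and $v'$. Suppose equality holds when $v$ lies entirely below $v'$. Any two $n$-element sets lie below a third, so all translates agree, and $a$ is fixed. This is a contradiction. Hence $A(\nu\times\Q)$, for the lexicographic order, has at least $\nu$ elements for every cardinal $\nu$. This proves 1.
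\end{proof}

\begin{theorem}\label{thmfib}
Let $\T$ have size at most $\theta\geq\omega$. The following are equivalent.
\begin{enumerate}
\item $\Geom(\F,\E)$ is essentially small for every topos $\F$.
\item $\Geom(\Sh(\Col(\theta)),\E)$ is essentially small.
\item Every continuous action of $\Aut(\Q,<)$ on a $\T$-model in a topos is trivial.
\end{enumerate}
If $\T$ is countable, these conditions hold if and only if $\Geom(\mathrm{Set},\E)$ is essentially small.
\end{theorem}
\begin{proof}
Let $\Phi$ denote the equivalent conditions of Lemma~\ref{lemmorley}, and let $H_0$ be the countable dense group of piecewise linear automorphisms of $\Q$ with finitely many rational breakpoints. If $\T$ is countable, then by the L\"owenheim--Skolem argument $\Phi$ holds if and only if some countable model has a non-trivial continuous $H_0$-action. This is a $\Sigma^1_1$ statement in a code for $\T$, and so it is absolute between transitive models of ZFC containing that code \cite[Theorem 25.4]{jech}.

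It follows that if $\Phi$ holds in some forcing extension $V[g]$, then $\Col(\theta)$ forces $\Phi$. Indeed, let $g'$ be $\Col(\theta)$-generic over $V[g]$, containing any given condition. A model with a non-trivial continuous $H_0$-action remains such in $V[g][g']$. Since $\T$ is countable in $V[g']$, absoluteness shows that $\Phi$ holds in $V[g']$. We show that each of 1, 2 and 3 fails if and only if $\Phi$ holds in some forcing extension.

Suppose that it does, so that $\Col(\theta)$ forces $\Phi$. The models in any set of Boolean-valued models are forced to have cardinality below a common bound. Hence 2 fails, and so does 1. Moreover, $\Col(\theta)$ forces that some model has a non-trivial continuous action of the ground model group $\Aut(\Q,<)$, which is dense. This is a counterexample to 3 in $\Sh(\Col(\theta))$.

Suppose that $\Phi$ holds in no forcing extension. Let $\F$ be a topos, and let $b\colon\Sh(\mathbb{B})\to\F$ be a surjection. The functor $b^*$ preserves continuous actions and is faithful. A non-trivial continuous action in $\F$ would therefore give $\Phi$ in some $\mathbb{B}$-generic extension. So 3 holds.

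Furthermore, since $\mathbb{B}$ is a set, there is a cardinal $\nu$ such that $\mathbb{B}$ forces every model of $\T$ to inject into $\nu$. By the maximum principle, $b^*A$ embeds in the constant sheaf $\nu$ for every model $A$ in $\F$. For each object $c$ of a small site for $\F$, we obtain an injection
\[\F(c,A)\longrightarrow\Sh(\mathbb{B})(b^*c,\nu).\]
Thus the models in $\F$ are sheaves of bounded cardinality, and 1 holds.

If $\T$ is countable, then by absoluteness $\Phi$ holds in some forcing extension if and only if it holds in $V$. This gives the last statement.
\end{proof}

We end by comparing the four notions of smallness.

\begin{corollary}
Each of the following properties of $\Pt(\E)$ implies the next, and no implication can be reversed: it is small; it is small for \'etale covers; it is small for profinite covers; its fibres are essentially small.
\end{corollary}
\begin{proof}
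The first two implications are immediate. For the third, Theorem~\ref{thmmain} provides a set of finite charts which cover $G$ on an \'etale cover of $\E$. In any forcing extension, every set-valued model is then a union of finite sets indexed by these charts. So $\Phi$ fails in every forcing extension, and the proof of Theorem~\ref{thmfib} applies.

By Corollary~\ref{corgroups}, the toposes $B\mathbb{Z}$ and $B\mathbb{Z}_p$ show that the first two implications are strict, and the stack of points of $B(\mathbb{Z}^{\mathbb{N}})$ is not small for profinite covers. Its points over a locale are the sequences of $\mathbb{Z}$-torsors, and these form an essentially small category.
\end{proof}

\end{document}
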